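\documentclass[11pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Ric}{\mathrm{Ric}}

\begin{document}
\title{{\bf A fluctuating cosmological constant and the averaging procedure: exponential expansion from the weak energy condition}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent In this paper I study the averaged expansion of a closed universe whose vacuum energy fluctuates, with any amplitude and on any scale, above a bare value $\Gamma>0$. Viaggiu \cite{V} obtained a de Sitter phase by closing the Buchert equations with an ansatz for the backreaction $\mathcal Q$ and the curvature $\mathcal R$. I work with the exact metric, without closure, symmetry or smallness assumptions, on any orientable three-manifold admitting no positive scalar curvature. The new ingredient is an inequality, derived from the null energy condition, that bounds the elapsed four-volume from below by the $3/2$ power of a least area. As a result, under the weak energy condition alone, the volume grows exponentially along the mean curvature flow for as long as the flow exists. This answers a question left open by Kleban and Senatore. With a varying vacuum energy, exponential growth in $3+1$ dimensions was known for symmetric spacetimes in which it varies by less than a factor $3/2$. For an expanding flow that exists forever, I then prove the optimal, slicing independent bound $\overline\Lambda\geq\Gamma$ on the emergent cosmological constant. Finally, I show that $\mathcal Q$ and $\mathcal R$ are integrable in time if the fluctuations behave as ordinary matter.
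\end{abstract}

\section{Introduction}

If the geometry and the vacuum energy fluctuate strongly at short distances, the observed expansion must result from an average. In \cite{V} Viaggiu models this situation by a scale dependent cosmological constant $\overline\Lambda_L=\Gamma+3\chi L_P^2/L^4$, with $\chi>0$, inserted in the Buchert equations \cite{Bu}. These equations are not closed. He integrates them for $\mathcal R=0$ and for $\mathcal Q=\alpha\mathcal R$ and finds, for suitable $\alpha$ and initial values, that $\mathcal Q$ and $\mathcal R$ decay while the scale factor grows exponentially. As he points out, it is unclear whether such solutions are averages of an exact inhomogeneous metric. Carlip \cite{Ca} has instead argued that large fluctuations may hide a cosmological constant. It is therefore natural to ask what the Einstein equations themselves imply.

For a constant vacuum energy, the approach to de Sitter space is known for homogeneous models \cite{Wa}, near de Sitter space \cite{Fr}, and for an open set of vacuum data with small shear and large higher derivatives \cite{Mo}. Arbitrary expanding data were considered by Kleban and Senatore \cite{KS}. Assuming the weak energy condition and a topology that forbids positive scalar curvature, they showed that every slice of the mean curvature flow expands somewhere at least at the de Sitter rate. They left open whether the volume tends to infinity. In the same setting Mirbabayi \cite{Mi} proved that least area incompressible surfaces grow exponentially. This does not settle the question, since on a three-manifold a large least area is compatible with an arbitrarily small volume.

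Exponential growth of the volume has been proved under the dominant and strong energy conditions in $2+1$ dimensions \cite{CSV}, and in $3+1$ dimensions when an isometry group has two-dimensional orbits \cite{CHSV}. The strongest result I know for a varying vacuum energy is that of Wang and Senatore \cite{WS}. It needs the same symmetry and a ratio below $3/2$ between the largest and the smallest vacuum energy. For Planckian fluctuations there is no symmetry, and this ratio is about $10^{122}$.

Here I prove exponential growth without symmetry, without the dominant and strong energy conditions, and for every ratio. The idea is to compare the least area with a \emph{four}-volume. A light front emitted from a topologically nontrivial surface can never have less than the least area. By the null energy condition it needs a long affine time to become large, so a family of such fronts must sweep out a large region of spacetime.

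Section 2 fixes the hypotheses and the averaging scheme. Section 3 contains the two geometric inequalities, and section 4 applies them to the averaged dynamics (Theorems \ref{T1}--\ref{T3}). Section 5 is devoted to the conclusions.

\section{Classical background and the energy conditions}

Units are such that $c=8\pi G_N=1$. Let $(M,g)$ be a smooth, connected, globally hyperbolic four-dimensional spacetime with Einstein tensor $G$. A \emph{slice} is a smooth spacelike Cauchy hypersurface. Slices are taken compact and orientable, and one of them, $\Sigma_0$, is fixed. On a slice, $n$ is the future unit normal, $h$ the metric, $R$ its scalar curvature, and $k=\frac13Kh+\sigma$ the second fundamental form, with $K>0$ for expansion. The Hamiltonian constraint is
\begin{equation}
R+K^2-|k|^2=2G(n,n).
\label{ham}
\end{equation}
The following hypotheses are in force throughout, with constants $0<\Gamma\leq\Lambda_M\leq\infty$, $\Gamma$ finite.
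\begin{itemize}
\item[(H1)] $\Sigma_0$ admits no metric of positive scalar curvature.
\item[(H2)] $G(u,u)\geq\Gamma$ for every unit timelike vector $u$.
\item[(H3)] $\Ric(u,u)\geq-\Lambda_M$ for every unit timelike vector $u$.
\end{itemize}
The value $\Lambda_M=\infty$ is allowed, and then (H3) is empty. Hypothesis (H1) covers the three-torus, that is a periodic cell of any size, all hyperbolic manifolds, and their connected sums with any other closed orientable three-manifold. Hypothesis (H2) is the weak energy condition for everything except the bare term. Letting $u$ approach a null direction, it gives the null energy condition
\begin{equation}
\Ric(\ell,\ell)\geq0\qquad\mbox{for all null }\ell.
\label{nec}
\end{equation}
The example to keep in mind is $G=T-\Lambda(x)g$ with a fluctuating vacuum energy $\Gamma\leq\Lambda(x)\leq\Lambda_M$. Then (H2) holds if $T$ obeys the weak energy condition, and (H3) if it obeys the strong one. The range of values in \cite{V} corresponds to $\Lambda_M=\Gamma+3\chi/L_P^2$.

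I write $V(\Sigma)$ for the volume of a slice and $W(\Sigma)$ for the four-volume between $\Sigma_0$ and $\Sigma$, with the parts on both sides of $\Sigma_0$ counted positively. If slices $\Sigma_\lambda$ move with velocity $Nn$, then
\begin{equation}
\partial_\lambda h=2Nk,\qquad
\partial_\lambda K=\Delta N-N\left(|k|^2+\Ric(n,n)\right),\qquad
V'=\int NK.
\label{evo}
\end{equation}
Let $\av{\cdot}$ be the volume average over the slice. For $N>0$, define the averaged proper time, the normalized lapse and the scale factor by
\begin{equation}
t=\int_0^\lambda\av{N}\,d\lambda,\qquad \mathcal N=\frac{N}{\av{N}},\qquad a=\left(\frac{V}{V_0}\right)^{1/3},
\label{time}
\end{equation}
where $V_0=V(\Sigma_0)$. Thus the lapse averages to one, as in \cite{V}, and
\begin{equation}
\frac{dW}{dt}=V.
\label{dW}
\end{equation}
The average of (\ref{ham}) is the Buchert equation \cite{Bu}
\[
3\frac{\dot a^2}{a^2}=\av{\mathcal N^2G(n,n)}-\frac{\mathcal Q}{2}-\frac{\mathcal R}{2},
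\]
where the dot is $d/dt$ and
\begin{equation}
\mathcal Q=\frac23\left(\av{\mathcal N^2K^2}-\av{\mathcal NK}^2\right)-\av{\mathcal N^2|\sigma|^2},\qquad
\mathcal R=\av{\mathcal N^2R}.
\label{QR}
\end{equation}

I use lapses $N=K-f$, with $f$ a smooth function on spacetime. The case $f=0$ is the mean curvature flow. The following is known, with no condition on the curvature (\cite{Ge}, sections 2--5, with time reversed).
\begin{itemize}
\item[(F)] If $K-f>0$ on $\Sigma_0$, the flow with $N=K-f$ exists for a short time, keeps $N>0$, and continues as long as its slices stay in a compact set.
\end{itemize}
Along the mean curvature flow put $K_m(\lambda)=\max_{\Sigma_\lambda}|K|$. If $\Lambda_M<\infty$, then (\ref{evo}) gives $(\partial_\lambda-\Delta)K^2\leq\frac23K^2(3\Lambda_M-K^2)$. As in \cite{CSV}, the maximum principle yields
\begin{equation}
K_m^2\leq3\Lambda_M+Ce^{-2\Lambda_M\lambda}.
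\label{Km}
\end{equation}
Here and below, $C$ and $c$ are positive constants independent of $\lambda$.

Statements about late times need the spacetime not to end prematurely. Where indicated, I assume:
\begin{itemize}
\item[(H4)] $K>0$ on $\Sigma_0$, and the mean curvature flow of $\Sigma_0$ exists for all $\lambda\geq0$.
\end{itemize}
This holds in the setting of \cite{WS}, where $\Lambda_M<\infty$ and crushing singularities are allowed, with no need for their symmetry or their bound on the ratio (\cite{CSV}; \cite{WS}, section 2.2). It also holds if $K>0$ on $\Sigma_0$, $\Lambda_M<\infty$ and $M$ is future timelike geodesically complete. Indeed, the metric swept out by the flow is $-K^2d\lambda^2+h$. By (\ref{Km}), $\Sigma_\lambda$ then lies in the compact set covered by the normal geodesics of $\Sigma_0$ of length at most $C\lambda$, and (F) applies.

\section{Arbitrary fluctuations: areas and four-volumes}

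\subsection{The least area}

By geometrization, a closed orientable three-manifold satisfying (H1) is a connected sum $X\#Y$ with $X$ aspherical. Otherwise it would be a sum of spherical space forms and copies of $S^2\times S^1$, which carries positive scalar curvature \cite{GL}. Every closed aspherical three-manifold $X$ has a finite cover $\hat X$ with positive first Betti number \cite{Ag,AFW}. If its degree is $d$, it induces a cover $\hat\Sigma_0=\hat X\#Y\#\cdots\#Y$ of $\Sigma_0$, and a cover $\hat M$ of $M$, of the same degree.

By Poincar\'e duality $H^2(\hat X;\mathbb Z)$ contains a class of infinite order. Pull it back by the degree one map $\hat\Sigma_0\to\hat X$ that collapses the copies of $Y$. The result is a class
\[
\omega\in H^2(\hat\Sigma_0;\mathbb Z)=H^2(\hat M;\mathbb Z)
\]
of infinite order. It vanishes on every sphere, because $\pi_2(\hat X)=0$. For the three-torus one can take $d=1$ and $\omega=dx\wedge dy$.

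For a slice $\Sigma$ with lift $\hat\Sigma$, let $A(\Sigma)$ be the least area of an integral two-cycle in $\hat\Sigma$ on which $\omega$ is nonzero. By the compactness and regularity theory of area minimizing currents \cite{Fe}, the minimum is attained by a smooth embedded oriented surface, possibly with multiplicities. One of its components already has $\omega\neq0$. Hence the minimizer is connected, has multiplicity one, and is not a sphere.

The next proposition follows the argument of Mirbabayi \cite{Mi}, who obtained $A'\geq\Gamma A$ for incompressible surfaces from the stability inequality of Schoen and Yau \cite{SY}. I keep one more term, as is done under symmetry in \cite{CHSV,WS}, and I allow a forcing $f$.

\begin{proposition}\label{P1}
Along a flow with $N=K-f$, the function $A(\lambda)=A(\Sigma_\lambda)$ is locally Lipschitz, and almost everywhere
\begin{equation}
\frac{A'}{A}\geq\Gamma-\frac13\max_{\Sigma_\lambda}f^2.
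\label{area1}
\end{equation}
If $f=0$, then $K_m^2\geq3\Gamma$, and almost everywhere
\begin{equation}
\frac{A'}{A}\geq\frac{2\Gamma}{1+\sqrt{1-3\Gamma/K_m^2}}.
\label{area2}
\end{equation}
\end{proposition}

\begin{proof}
Let $S$ be a minimizer, with unit normal $\nu$ in $\hat\Sigma_\lambda$, second fundamental form $\mathrm{II}$ and Gauss curvature $\kappa$. Stability under the variation $\nu$ and the Gauss equation give
\[
0\geq\int_S\left(\Ric_h(\nu,\nu)+|\mathrm{II}|^2\right)=\int_S\left(\tfrac12R-\kappa+\tfrac12|\mathrm{II}|^2\right).
\]
Since $S$ is not a sphere, the Gauss--Bonnet theorem implies $\int_SR\leq0$.

Let $\vartheta=K-k(\nu,\nu)$ be the trace of $k$ on $S$. Then $|k|^2\geq(K-\vartheta)^2+\frac12\vartheta^2$, so $K^2-|k|^2\leq2K\vartheta-\frac32\vartheta^2$. Integrating (\ref{ham}) over $S$ and using (H2),
\begin{equation}
\int_SK\vartheta\geq\Gamma A+\frac34\int_S\vartheta^2.
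\label{key}
\end{equation}

The metrics $h$ depend smoothly on $\lambda$, so $A$ is locally Lipschitz. The area of $S$, carried along by the flow, bounds $A$ from above and equals it at the given time. Therefore $A'=\int_SN\vartheta$ wherever $A'$ exists. Now (\ref{area1}) follows from (\ref{key}) and $f\vartheta\leq\frac34\vartheta^2+\frac13f^2$.

For $f=0$, put $x=A^{-1}\int_SK\vartheta$. The Cauchy--Schwarz inequality gives $x^2A\leq K_m^2\int_S\vartheta^2$, so (\ref{key}) implies $x\geq\Gamma+3x^2/(4K_m^2)$. This quadratic inequality can hold only if $K_m^2\geq3\Gamma$, and its smaller root is the right side of (\ref{area2}).
\end{proof}

\subsection{Light fronts}

No bound on $V$ follows from $A$ on a single slice. A flat torus with sides $L,L,\delta$ has $A=L^2$ and $V=L^2\delta$, with $\delta$ as small as one likes. The next proposition, which is the main new step, shows that the four-volume cannot degenerate in this way. It uses only (\ref{nec}), and makes no assumption on caustics or on the curvature beyond that.

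\begin{proposition}\label{P2}
There are constants $A_*,W_*>0$, depending only on $\omega$ and on the data $(h,k)$ of $\Sigma_0$, such that every slice $\Sigma$ satisfies
\begin{equation}
\left(\frac{A(\Sigma)}{A_*}\right)^{3/2}\leq1+\frac{W(\Sigma)}{W_*}.
\label{front}
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: the fronts.} Fix a connected embedded oriented surface $S\subset\hat\Sigma_0$ with $\omega[S]\neq0$. Choose $\varepsilon>0$ so that the parallel surfaces $S_s$, at distance $s\in[0,\varepsilon]$ on one side, form an embedded collar. Let $\nu=\partial_s$ be their unit normal and $A_*$ their largest area. Choose $b>0$ so that their expansions along the null normals $\pm n+\nu$ are at most $2b$.

The surface $S$ does not separate $\hat\Sigma_0$. Cutting along it and stacking copies gives an infinite cyclic cover $\tilde\Sigma_0$. The corresponding cover $\tilde M$ of $\hat M$ is globally hyperbolic, with Cauchy hypersurfaces $\tilde\Sigma_0$ and $\tilde\Sigma$. Fix one lift of the collar. Each $S_s$ now bounds a closed half $\Omega_s$ of $\tilde\Sigma_0$, with outward normal $\nu$. The sets $\Omega_s$ and their deck translates are \emph{strictly nested}: of any two, one lies in the interior of the other.

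For $y\in S_s$, $0<s<\varepsilon$, let $\gamma_y(r)$ be the affinely parametrized null geodesic from $y$ with initial tangent $n+\nu$ if $y\in J^-(\tilde\Sigma)$, and $-n+\nu$ otherwise. It meets $\tilde\Sigma$ at one point, $P(y)=\gamma_y(r_y)$, with $r_y\geq0$. Define
\[
Z_s=\{y\in S_s:\ P(y)\notin I^+(\Omega_s)\cup I^-(\Omega_s)\}.
\]
The union of the $Z_s$ is a Borel set, since $I^\pm(\Omega_s)$ is the union of the open sets $I^\pm(\Omega_{s'})$ with $s'<s$.

I use the following standard fact (\cite{ON}, chapter 10). A causal curve from a spacelike submanifold to a point can be deformed into a timelike one, unless it is a normal null geodesic with no focal point before its end. In particular, for $y\in Z_s$ the geodesic $\gamma_y$ has no focal point of $S_s$ in $[0,r_y)$.

Let $Y_1,Y_2$ be the Jacobi fields obtained by moving $y$ in two orthonormal directions of $S_s$, and put $\mathcal J_y(r)=\sqrt{\det g(Y_i,Y_j)}$. The Raychaudhuri equation and (\ref{nec}) say that $\sqrt{\mathcal J_y}$ is concave before the first focal point. It starts at $1$ with slope at most $b$. Hence, for $y\in Z_s$,
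\begin{equation}
\mathcal J_y(r_y)^{3/2}-1=3\int_0^{r_y}\mathcal J_y\,\big(\sqrt{\mathcal J_y}\big)'\,dr\leq3b\int_0^{r_y}\mathcal J_y\,dr.
\label{ray}
\end{equation}

\emph{Step 2: each front has area at least $A(\Sigma)$.} Consider the closed set
\[
E_s=\tilde\Sigma\cap\left(J^+(\Omega_s)\cup J^-(\Omega_s)\right).
\]
I claim that its boundary in $\tilde\Sigma$ lies in $P(Z_s)$. Let $p$ be a boundary point to the future of $\tilde\Sigma_0$. Then $p\in J^+(\Omega_s)\setminus I^+(\Omega_s)$. By the fact above, $p$ is reached by a normal null geodesic from $S_s$. The direction $n-\nu$ enters $I^+(\Omega_s)$ at once, so the direction is $n+\nu$ and $p\in P(Z_s)$. Points to the past are treated in the same way. A boundary point on $\tilde\Sigma_0$ cannot be interior to $\Omega_s$, so it lies on $S_s$ and is its own image under $P$. This proves the claim.

The differential of $P$ sends the two directions to $Y_1,Y_2$ plus multiples of $\gamma_y'$. Since $\gamma_y'$ is null and orthogonal to the $Y_i$, the Jacobian of $P$ is $\mathcal J_y(r_y)$. Thus the two-dimensional Hausdorff measure of $\partial E_s$ is at most $\int_{Z_s}\mathcal J_y(r_y)$. It follows that $E_s$ has finite perimeter, and that its boundary current has area at most this integral (\cite{Fe}, section 4.5).

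To find the homology class of this current, let $\varphi:\tilde\Sigma_0\to\tilde\Sigma$ be the projection along a timelike vector field lifted from $M$. Clearly $\varphi(\Omega_s)\subset E_s$. Let $p\in E_s\setminus\varphi(\Omega_s)$, say with $p\in J^+(\Omega_s)$. The set $J^-(p)\cap\tilde\Sigma_0$ is connected, being the projection of the connected set $J^-(p)\cap J^+(\tilde\Sigma_0)$. It meets $\Omega_s$ and contains $\varphi^{-1}(p)\notin\Omega_s$, so it meets $S_s$. Therefore $E_s\setminus\varphi(\Omega_s)$ lies in the compact set $\tilde\Sigma\cap(J^+(S_s)\cup J^-(S_s))$.

The boundary of $E_s$ is thus a compact cycle homologous to $\varphi(S_s)$. Its projection to $\hat\Sigma$ has $\omega\neq0$ and no larger area. Using H\"older's inequality, we get
\begin{equation}
A(\Sigma)\leq\int_{Z_s}\mathcal J_y(r_y)\leq A_*^{1/3}\left(\int_{Z_s}\mathcal J_y(r_y)^{3/2}\right)^{2/3}.
\label{hold}
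\end{equation}

\emph{Step 3: the fronts do not overlap.} Consider the map $\Psi(s,y,r)=\gamma_y(r)$, for $y\in Z_s$ and $0<r<r_y$. Its image lies between $\tilde\Sigma_0$ and $\tilde\Sigma$. I claim that it is injective, even after projection to $\hat M$. Future and past directed rays lie on opposite sides of $\tilde\Sigma_0$, so by symmetry it suffices to treat the former.

A point $z=\Psi(s,y,r)$ belongs to $J^+(\Omega_s)\setminus I^+(\Omega_s)$. If $\Omega$ lies in the interior of $\Omega'$, every point of $J^+(\Omega)$ off $\tilde\Sigma_0$ belongs to $I^+(\Omega')$. By strict nesting, $z$ cannot come from a different $s$ or from a deck translate. Suppose that $z$ also lies on the ray from another point $y'\in Z_s$. The two rays have different directions at $z$. The broken null curve from $y'$ through $z$ to $P(y)$ then gives $P(y)\in I^+(\Omega_s)$, a contradiction. Finally, $z$ and $y$ determine $r$ by causality.

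\emph{Step 4: the four-volume.} Let $Y_0$ be the Jacobi field obtained by moving $y$ along $\nu$. All the geodesics are null, so $g(Y_0,\gamma_y')$ is constant in $r$. Its value is $g(\nu,\pm n+\nu)=1$. Since $\gamma_y'$ is orthogonal to itself and to $Y_1,Y_2$, the Gram determinant of $(Y_0,\gamma_y',Y_1,Y_2)$ is $-\mathcal J_y^2$. The Jacobian of $\Psi$ is therefore $\mathcal J_y(r)$. By Step 3, (\ref{ray}) and (\ref{hold}),
\[
d\cdot W(\Sigma)\geq\int_0^\varepsilon ds\int_{Z_s}\int_0^{r_y}\mathcal J_y\,dr
\geq\frac{\varepsilon}{3b}\left(\frac{A(\Sigma)^{3/2}}{A_*^{1/2}}-A_*\right).
\]
This is (\ref{front}), with $W_*=\varepsilon A_*/(3bd)$.
\end{proof}

The inequality is optimal. For flat de Sitter slices with Hubble rate $H$ on a cubic torus of initial side $L$, one has $A_*=L^2$, $b=H$, $A=L^2a^2$ and $W=L^3(a^3-1)/(3H)$. Equality is reached as $\varepsilon\to L$.

The concavity behind (\ref{ray}) is the usual basis of comparison theorems for light cones \cite{Gr}. An estimate in the opposite direction, an upper bound on the volume swept by a family of fronts, appears in Lemma A.4 of \cite{Ba}.

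\section{Averaging the fluctuations}

\subsection{Dynamical evolution with $N=K$: exponential growth}

\begin{theorem}\label{T1}
Let $\Sigma_\lambda$ be the mean curvature flow of $\Sigma_0$, where $K$ may have either sign, and put
\begin{equation}
v=\frac{3\Gamma}{1+\sqrt{1-\Gamma/\Lambda_M}}\in\left[\tfrac32\Gamma,\,3\Gamma\right].
\label{v}
\end{equation}
For every $\lambda>0$ for which the flow exists,
\begin{equation}
W(\Sigma_\lambda)\geq ce^{v\lambda}-W_*,\qquad
V(\Sigma_\lambda)^2\geq V_0^2+\frac{2}{\lambda}W(\Sigma_\lambda)^2,
\label{main}
\end{equation}
where $c>0$ depends only on the data of $\Sigma_0$ and on $\omega$, $\Gamma$, $\Lambda_M$. In particular, if the flow exists for all $\lambda\geq0$, the volume tends to infinity and
\begin{equation}
v\leq\liminf_{\lambda\to\infty}\frac{\ln(V/V_0)}{\lambda}\leq\limsup_{\lambda\to\infty}\frac{\ln(V/V_0)}{\lambda}\leq3\Lambda_M.
\label{rates}
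\end{equation}
\end{theorem}

\begin{proof}
If $\Lambda_M=\infty$, then (\ref{area2}) gives $A'/A\geq\Gamma=\frac23v$. If $\Lambda_M<\infty$, then (\ref{Km}) gives
\[
\sqrt{1-3\Gamma/K_m^2}\leq\sqrt{1-\Gamma/\Lambda_M}+Ce^{-\Lambda_M\lambda},
\]
so that $A'/A\geq\frac23v-Ce^{-\Lambda_M\lambda}$. In both cases $A^{3/2}\geq ce^{v\lambda}$, and Proposition \ref{P2} gives the first inequality in (\ref{main}).

Every point between $\Sigma_0$ and $\Sigma_\lambda$ is crossed by the flow, whose speed is $|K|$. Since $V'=\int K^2$, two applications of the Cauchy--Schwarz inequality give
\[
W(\Sigma_\lambda)\leq\int_0^\lambda\!\!\int|K|\leq\int_0^\lambda\sqrt{VV'}\leq\sqrt{\frac{\lambda}{2}\left(V(\Sigma_\lambda)^2-V_0^2\right)}.
\]
This is the second inequality. The lower bound in (\ref{rates}) follows. The upper bound comes from $V'\leq K_m^2V$ and (\ref{Km}).
\end{proof}

Under (H4) the result can be read in the time (\ref{time}). We have $t^2\leq\lambda\int_0^\lambda\av{K^2}=\lambda\ln(V/V_0)$, and hence
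\begin{equation}
\liminf_{\lambda\to\infty}\,3\left(\frac{\ln a}{t}\right)^2\geq\frac v3\geq\frac\Gamma2 .
\label{half}
\end{equation}
If $\Lambda_M<\infty$, no observer takes a proper time longer than $\sqrt{3\Lambda_M}\,\lambda+C$ to go from $\Sigma_0$ to $\Sigma_\lambda$. The growth is then exponential in the longest proper time as well.

\subsection{Dynamical evolution with $N=K-f$: the emergent cosmological constant}

The factor $1/2$ in (\ref{half}) can be removed. By (\ref{dW}), the ratio $V/W$ is the logarithmic growth rate of $W$ in the time $t$. In a de Sitter universe with cosmological constant $\Lambda$ it tends to $\sqrt{3\Lambda}$. This suggests a definition that refers to no foliation. Let
\[
\mathcal V(w)=\sup\{V(\Sigma):\ \Sigma\subset J^+(\Sigma_0)\mbox{ a slice with }W(\Sigma)=w\},
\]
and define the lower and upper emergent cosmological constants by
\[
\sqrt{3\overline\Lambda_-}=\liminf_{w\to\infty}\frac{\mathcal V(w)}{w},\qquad
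\sqrt{3\overline\Lambda_+}=\limsup_{w\to\infty}\frac{\mathcal V(w)}{w}.
\]
Under (H4), Theorem \ref{T1} shows that such slices exist for every $w\geq0$.

\begin{theorem}\label{T2}
Assume (H4). Then
\begin{equation}
\Gamma\leq\overline\Lambda_-\leq\overline\Lambda_+\leq\Lambda_M.
\label{sharp}
\end{equation}
Moreover, there is a foliation by everywhere expanding slices, starting from $\Sigma_0$, along which
\begin{equation}
a\to\infty,\qquad\liminf\frac{\ln a}{t}\geq\sqrt{\frac\Gamma3}.
\label{fol}
\end{equation}
\end{theorem}

\begin{proof}
Since $K>0$, the slices $\Sigma_\lambda$ of the mean curvature flow foliate a region of $J^+(\Sigma_0)$. Let $\tau$ be the smooth function on this region that equals $\lambda$ on $\Sigma_\lambda$. Each set $\{\tau\leq l\}$ is compact. Put
\[
f=F(\tau),\qquad F(\tau)=\sqrt{3\Gamma}\,\frac{\Gamma\tau}{1+\Gamma\tau},
\]
and let $\Sigma'_\mu$ be the flow of $\Sigma_0$ with $N=K-f$. Initially $N>0$, so by (F) we have $K>f\geq0$ at all times.

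This flow stays behind the mean curvature flow. At a maximum of $\tau$ on $\Sigma'_\mu$, with value $l$, the slice $\Sigma'_\mu$ touches $\Sigma_l$ from the past. There its mean curvature $K$ is at most the mean curvature $K_l$ of $\Sigma_l$, while $n(\tau)=1/K_l$. Hence $\partial_\mu\tau=(K-f)/K_l\leq1$ at every such maximum, and so $\tau\leq\mu$ on $\Sigma'_\mu$. By (F), the flow exists for all $\mu\geq0$.

Now (\ref{area1}) gives
\[
\frac{A'}{A}\geq\Gamma-\frac{F(\mu)^2}{3}\geq\frac{\Gamma}{1+\Gamma\mu}.
\]
Thus $A\to\infty$, and Proposition \ref{P2} yields $W(\Sigma'_\mu)\to\infty$.

Next, $V'=\int NK\geq\int Nf$. So $V(\Sigma'_\mu)$ exceeds the integral of $f$ over the region between $\Sigma_0$ and $\Sigma'_\mu$. For each fixed $l$ this gives
\[
V(\Sigma'_\mu)\geq F(l)\left(W(\Sigma'_\mu)-W(\Sigma_l)\right).
\]
Letting first $\mu\to\infty$ and then $l\to\infty$, we obtain $\liminf V/W\geq\sqrt{3\Gamma}$. This proves $\overline\Lambda_-\geq\Gamma$ and $a\to\infty$. If $t$ stays bounded, (\ref{fol}) is immediate. Otherwise (\ref{dW}) gives $\ln W\geq(\sqrt{3\Gamma}-o(1))t$, and (\ref{fol}) follows from $V\geq cW$.

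The upper bound is a standard comparison argument (compare \cite{TG,CM}). Let $\Lambda_M<\infty$, and let $\Sigma\subset J^+(\Sigma_0)$ be a slice. Each point of $\Sigma$ is the end of a longest normal geodesic from $\Sigma_0$. These geodesics do not meet or focus before their ends. Let $j(u)$ be the volume Jacobian along one of them, with proper time $u\in[0,u_*]$.

The expansion $\theta=j'/j$ obeys $\theta'\leq\Lambda_M-\theta^2/3$. Given $\eta>0$, it is therefore uniformly bounded above, and it is at most $\sqrt{3\Lambda_M}+\eta$ after a time depending only on $\eta$ and $\Lambda_M$. Hence
\[
j(u_*)\leq C_\eta+\left(\sqrt{3\Lambda_M}+\eta\right)\int_0^{u_*}j\,du .
\]
The Jacobian of the end point map onto $\Sigma$ is at most $j(u_*)$, because the induced metric differs from that of the level set of $u$ by $-du_*^2$. Integrating over the initial points gives $V(\Sigma)\leq C_\eta V_0+(\sqrt{3\Lambda_M}+\eta)W(\Sigma)$. Hence $\overline\Lambda_+\leq\Lambda_M$.
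\end{proof}

Neither bound in (\ref{sharp}) can be improved. A toroidal de Sitter universe with any finite $\Lambda\in[\Gamma,\Lambda_M]$ satisfies the hypotheses and has $\overline\Lambda_\pm=\Lambda$.

\subsection{Suppression of $\mathcal Q$ and $\mathcal R$}

Suppose now that the fluctuations also obey the strong energy condition, so that $\Lambda_M=\Gamma$. This includes gravitational waves of any amplitude, radiation and dust. Then $v=3\Gamma$, and the suppression found in \cite{V} follows, in integrated form, with no closure relation. Let $\rho=G(n,n)-\Gamma\geq0$ and $p$ be the energy density and the mean pressure of $G+\Gamma g$.

\begin{theorem}\label{T3}
Assume (H4) and $\Lambda_M=\Gamma$, and put $H=\sqrt{\Gamma/3}$. Along the mean curvature flow $t\to\infty$, the product $a\,e^{-Ht}$ has a finite positive limit, and
\[
\frac{\dot a}{a}\to H,\qquad\av{|\mathcal N-1|}\to0,\qquad
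\int_0^\infty\left(|\mathcal Q|+\left|\mathcal R-2\av{\mathcal N^2\rho}\right|\right)dt<\infty.
\]
If $p\geq0$, then $|\mathcal R|$ and $\av{\mathcal N^2\rho}$ are separately integrable.
\end{theorem}

\begin{proof}
Put $D=3\Gamma-K^2$ and $q=\Ric(n,n)+\Gamma=\frac12(\rho+3p)\geq0$. By (\ref{Km}), $K$ is bounded and $D\geq-Ce^{-2\Gamma\lambda}$.

The function $U=Ve^{-3\Gamma\lambda}$ satisfies $U'/U=-\av D\leq Ce^{-2\Gamma\lambda}$, so it has a finite limit. If the limit were zero, then $W\leq C\int_0^\lambda V=o(e^{3\Gamma\lambda})$, contradicting (\ref{main}). The limit is therefore positive, and $\int_0^\infty\av{|D|}\,d\lambda<\infty$.

From (\ref{evo}) we get
\begin{equation}
\frac{d\av K}{d\lambda}+\av{K(|\sigma|^2+q)}=\av K\av D-\frac23\av{KD}.
\label{avK}
\end{equation}
The right side is integrable and $\av K>0$. Hence $\av{K(|\sigma|^2+q)}$ is integrable and $\av K$ converges. Since $|K-3H|\leq|D|/(3H)$, its limit is $3H$, and $t-3H\lambda$ converges. This proves the claim on $ae^{-Ht}$.

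As $K\leq3H+o(1)$, we also have $\av{|K-3H|}\to0$. This gives the limits of $\mathcal N=K/\av K$ and of $\dot a/a=\av{K^2}/(3\av K)$.

Finally, $\av K$ is bounded away from zero, the variance of $K^2$ is at most $\av{D^2}\leq C\av{|D|}$, and (\ref{ham}) reads $R=2\rho+|\sigma|^2+\frac23D$. By (\ref{QR}),
\[
|\mathcal Q|+\left|\mathcal R-2\av{\mathcal N^2\rho}\right|\leq C\av{|D|}+C\av{K|\sigma|^2},
\]
which is integrable. If $p\geq0$, then $\av{\mathcal N^2\rho}\leq C\av{Kq}$ is integrable too.
\end{proof}

\subsection{Topology, initial conditions and caveats}

Hypothesis (H1) cannot be weakened. Suppose that the manifold carries a metric $h$ of positive scalar curvature, and rescale it so that $R>6\Gamma$. Put $\rho=R/2-\Gamma>2\Gamma$ and consider, for small $|s|$,
\[
g=-ds^2+h+s^2B,\qquad B=\left(\Gamma+\frac\rho2\right)h-\Ric_h .
\]
At $s=0$ the Gauss--Codazzi equations give $G+\Gamma g=\rho\,ds^2$. The weak and strong energy conditions hold strictly there. So (H2) and (H3), with $\Lambda_M=\Gamma$, hold on a thin slab. The level sets of $s$ have $K=-s(\rho/2-\Gamma)+O(s^2)$. A level set with small $s<0$ is thus expanding, and by the maximum principle its flow never passes the maximal slice $s=0$. By (F), hypothesis (H4) holds, yet the volume stays bounded. Hence (H2) and (H4) force unbounded expansion exactly for the topologies in (H1).

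No smallness of $\mathcal Q$ or $\mathcal R$ is required on $\Sigma_0$. Theorem \ref{T1} does not even require initial expansion. Given (H1), it applies to data with $\av K=0$, like those of \cite{Ca}. For such data either the mean curvature flow ends at a finite $\lambda$, or its slices grow exponentially.

The results have the following limits. The average is taken over a whole compact slice, and not over a ball as in \cite{V}. The energy condition (H2) is pointwise. It agrees with the sign $\chi>0$ in \cite{V}, but general quantum states violate it. For $\Lambda_M=\infty$ the global existence of the flow is assumed and not proved. Finally, for $\Lambda_M>\Gamma$ the exponent $v$ is below the value $3\Gamma$ found in \cite{WS} for symmetric spacetimes with $\Lambda_M<\frac32\Gamma$. Theorem \ref{T2} recovers the de Sitter rate in the averaged time. I do not know whether that rate always holds in the flow time $\lambda$.

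\section{Conclusions and final remarks}

I have shown that the exponential expansion obtained in \cite{V} from special solutions of the averaged equations is forced by the exact ones. The Hamiltonian constraint makes a least area grow, and the focusing of light turns this area into four-volume through (\ref{front}). Neither step restricts the amplitude or the wavelength of the fluctuations. Under the weak energy condition alone, the volume along the mean curvature flow grows at least like $\lambda^{-1/2}e^{3\Gamma\lambda/2}$. Whenever the flow exists forever, this gives a positive answer to the question of \cite{KS}.

The bound (\ref{sharp}) also limits what averaging can do. It is compatible with the dressed value $\overline\Lambda=4\Gamma$ proposed in \cite{V}. However, it shows that a value above $\Gamma$ requires fluctuations that violate the strong energy condition. A value below $\Gamma$ requires negative energies, a topology admitting positive scalar curvature, or a failure of (H4). Under the hypotheses of this paper, the emergent cosmological constant can be small only if the bare one is.

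\end{document}
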